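\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\fl}[1]{[\![#1]\!]}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Asymptotically optimal factorization of unitaries by phase masks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two orthonormal bases of $\C^N$ whose transition matrix has small entries and a spectral gap, we show that every unitary matrix is exactly a product of $N+o(N)$ unitaries that are diagonal alternately in the two bases. At least $N+1$ factors are necessary. The hypothesis involves neither randomness nor algebraic structure, and holds for every pair of mutually unbiased bases. The theorem extends to periodic sequences of bases. As examples, we find the asymptotically minimal number of phase masks in a universal interferometer built from the discrete Fourier transform or from the discrete fractional Fourier transform.
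\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how quickly the unitary group is generated by prescribed maximal tori. For maximal tori $T_1,T_2,\ldots\subset U(N)$, the problem is to find the least $L$ such that
\begin{equation}\label{cover}
U(N)=T_1T_2\cdots T_L .
\end{equation}
Each torus contains the scalars, so the right side has dimension at most $L(N-1)+1$. Hence $L\ge N+1$. In optics the problem appears as that of writing every unitary in the form
\begin{equation}\label{device}
D_1VD_2V\cdots VD_L ,
\end{equation}
where the {\em mixer} $V$ is a fixed unitary and the {\em phase masks} $D_m$ are diagonal unitaries.

That a dense mixer and the masks generate $U(N)$ goes back to Borevich-Krupetskii \cite{bk}. Numerical work of Saygin et al.\ \cite{say}, Markowitz-Miri \cite{mm}, Zelaya-Markowitz-Miri \cite{zmm} and Pereira et al.\ \cite{per} led to the conjecture that $N+1$ or $N+2$ masks suffice for sufficiently dense mixers. \'Alvarez-Vizoso and Barral \cite{ab} showed that $N+1$ can fail. For the discrete Fourier transform and even $N$, L\'opez Pastor-Lundeen-Marquardt \cite{llm} gave a factorization with $6N+1$ masks. Girouard-Quesada \cite{gq} reduced this to $2N+5$ and left the remaining factor of two as an open problem. A factorization with $2N-1$ non-unitary factors is due to Huhtanen-Per\"am\"aki \cite{hp}. These constructions rest on identities special to the Fourier matrix.

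We show that the dimension count is asymptotically correct for a large class of mixers.

\begin{definition} {\rm (Mixing pairs)}
Let $\delta>0$. Two maximal tori of $U(N)$ are {\em $\delta$-mixing} if the transition matrix $V$ between their eigenbases satisfies the following conditions:
\begin{itemize}
\item {\rm (Small entries)} $|V_{ab}|\le N^{-\delta}$ for all $a,b$;
\item {\rm (Gap)} the doubly stochastic matrix $(|V_{ab}|^2)$ has norm at most $1-\delta$ on vectors with sum zero.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
For every $\delta>0$ and $k\ge2$ there exist $C$ and $N_0$ with the following property. Let $N\ge N_0$, and let $T_1,T_2,\ldots$ be a sequence of maximal tori of $U(N)$ of period $k$ in which consecutive tori are $\delta$-mixing. Then \eqref{cover} holds whenever
\[ L\ge N+CN(\log N)^{-1/60}. \]
In particular the least such $L$ is $(1+o(1))N$.
\end{theorem}

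If $V^k$ is a monomial matrix, then the conjugates of the diagonal torus by the powers of $V$ form a periodic sequence. The theorem then applies to \eqref{device}.

\begin{example} {\rm (Mutually unbiased bases)}
If $|V_{ab}|=N^{-1/2}$ for all $a,b$, both conditions hold with $\delta=1/2$. So for {\em any} two mutually unbiased bases, every unitary is a product of $N+o(N)$ unitaries diagonal in one basis or the other.
\end{example}

\begin{example} {\rm (Fourier transforms)}
Let $V$ be the Fourier transform of an abelian group of order $N$. Then $V^2$ is a permutation matrix, so every unitary has the form \eqref{device} with $L=N+o(N)$. This removes the factor of two in \cite{gq}.
\end{example}

\begin{example} {\rm (Fractional Fourier transforms)}
Let $V$ be the rotation by $\beta\in(0,\pi)\cap\pi\mathbb{Q}$ about the $x$-axis in the $N$-dimensional irreducible representation of $SU(2)$, written in the weight basis. The case $\beta=\pi/2$ is the mixer of \cite{mm}. The entries are $O_\beta(N^{-1/4})$ by Haagerup-Schlichtkrull \cite{hs}. The traceless diagonal matrices are spanned by the zero weight vectors of the summands of $\operatorname{End}(\C^N)$ of spin $j=1,\ldots,N-1$. On these, $(|V_{ab}|^2)$ acts by the Legendre values $P_j(\cos\beta)$, whose moduli are bounded away from $1$. So again $N+o(N)$ masks suffice.
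\end{example}

The theorem determines the leading term only. We do not prove the conjectured bound $N+2$, and we do not treat non-periodic sequences.

The proof groups the tori into {\em runs}, and first supposes that the runs are in independent Haar-random positions. A small fraction of the runs steers the product towards the target, much as in the randomized Kaczmarz method \cite{sv}. This creates a large but isotropic noise, which the other runs cancel. Because the noise is isotropic, only the bulk of the spectrum of their Jacobian matters. The resulting approximate solution is close to a polynomial of degree $N^{o(1)}$ in the positions. Haar measure can therefore be replaced by short products from the given tori. Finally a Newton iteration with the same steering makes the solution exact.

\section{Designs and runs}

In this section we derive from the hypothesis the two building blocks of the factorization.

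\subsection{Notation}
Throughout, $N$ is large in terms of $\delta$, $k$ and any fixed exponent $A$. The letters $C,c$ denote positive constants. We put
\[ \Lambda=(\log N)^5,\qquad p=2\lceil\log N\rceil,\qquad d=N^2-1 .\]
The exponent in $\Lambda^C$ never depends on $A$. An event is {\em likely} if it fails with probability $O(N^{-a})$ for every fixed $a$.

For $N\times N$ matrices let $\tau=N^{-1}\Tr$ and $\|x\|_s=\tau(|x|^s)^{1/s}$, and let $\|x\|$ be the operator norm. For a random matrix put $\|x\|_{(p)}=(\E\,\tau|x|^p)^{1/p}$. By Markov's inequality it is likely that $\|x\|\le(\log N)\|x\|_{(p)}$.

Let $\g$ be the $d$-dimensional space of traceless Hermitian matrices, with inner product $\lan x,y\ran=\tau(xy)$. Let $\ft_m\subset\g$ be the subspace corresponding to $T_m$. For a linear map $Q$ of Euclidean spaces we write $|Q|$ for the operator norm, and put
\[ \tr=d^{-1}\Tr,\qquad |Q|_s=\big(\tr (Q^\tp Q)^{s/2}\big)^{1/s}. \]

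A unitary has {\em length} at most $n$ if it lies in $T_1\cdots T_{n'}$ for some multiple $n'\le n$ of $k$. Length is subadditive, and inversion multiplies it by at most $k$.

\subsection{Short designs}

Designs from alternating diagonal unitaries were constructed by Nakata-Hirche-Koashi-Winter \cite{nak}. The Casimir argument below follows Haah-Liu-Tan \cite{hlt}. A polynomial in unitaries means a polynomial in their entries and the conjugates of these.

\begin{lemma}\label{design}
For each integer $t\ge\log N$ there is a random unitary $W$ of length at most $t^6$ with the following property. If $W_1,\ldots,W_n$ are $n\le N$ independent copies and $F$ is a polynomial of total degree at most $t$, then $\E F(W_1,\ldots,W_n)$ differs from the Haar integral of $F$ by at most $e^{-t^2}\sup|F|$.
\end{lemma}

\begin{proof}
We first treat second moments. In $\operatorname{End}(\C^N\otimes\C^N)$ let $\Pi_m$ be the projection onto the commutant of $\{g\otimes g: g\in T_m\}$. Let $\Pi$ be the projection onto the span of $1$ and the flip $\sigma$. Unit vectors in the ranges of $\Pi_m$ and $\Pi_{m+1}$ are orthogonal sums $x=x_1+\sigma x_2$ and $y=y_1+\sigma y_2$, with $x_i$ and $y_i$ diagonal in the respective product bases.

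Suppose $\Pi y=0$. Subtracting scalars from $x_1,x_2$ does not change $\lan x,y\ran$, so we may take them traceless. By the gap condition, $|\lan x_1,y_1\ran|+|\lan x_2,y_2\ran|\le1-\delta$. For the cross terms, regard the diagonal of $y_i$ as an $N\times N$ matrix. The $(a,b)$ diagonal entry of $\sigma y_i$ is its quadratic form evaluated at $w^{ab}=(V_{aj}\overline{V_{bj}})_j$. These vectors satisfy $\sum w^{ab}(w^{ab})^*=1$ and $|w^{ab}|\le N^{-\delta}$. Hence each cross term is at most $N^{-\delta}$, and
\[ \|\Pi_m\Pi_{m+1}-\Pi\|\le1-\delta/2. \]
So the product $W_0$ of independent uniform elements of $C\log N$ consecutive tori has the second moments of Haar measure up to $N^{-10}$. In particular the mean of the orthogonal projection of $\g$ onto $\Ad(W_0)^{-1}\ft_1$ is at least $1/(2N)$.

Let $\rho$ be a non-trivial irreducible representation occurring in degree at most $t$, and $\Pi_0$ the projection onto its $T_1$-invariants. If the center acts non-trivially then $\Pi_0=0$. Otherwise let $\Delta_0$ and $\Delta$ be the Casimir operators of $\ft_1$ and $\g$ for the form $\Tr(xy)$. Then $\Delta_0\le t^2(1-\Pi_0)$ and $\Delta\ge N/2$. Therefore
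\[ \E\,\rho(W_0)^{-1}(1-\Pi_0)\rho(W_0)\ge\frac{\Delta}{2Nt^2}\ge\frac1{4t^2}. \]
For $g$ uniform in $T_1$ it follows that $\|\E\rho(gW_0)\|^2\le1-1/(4t^2)$.

Let $W$ be a product of $Ct^4$ independent copies of $gW_0$. The polynomials of degree at most $t$ on $U(N)$ form a space of dimension at most $(3N^2)^t$. The Peter-Weyl theorem now gives the claim for $n=1$ with error $e^{-2t^2}\sup|F|$. For general $n$, replace one variable at a time.
\end{proof}

\subsection{Runs}

A {\em layer} is a subspace of $\g$ consisting of commuting matrices. An orthonormal basis of a layer extends to one of a maximal abelian subalgebra, so it satisfies
\begin{equation}\label{squares}
\textstyle\sum_u e_u^2\le N .
\end{equation}
For a sequence of layers $E_m$ we write $E$ for their external orthogonal sum and $S:E\to\g$ for the summation map. Put
\[ t_*=\lceil\exp((\log N)^{2/3})\rceil,\qquad \ell=kt_*^7=N^{o(1)} .\]

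\begin{lemma}\label{run}
There are layers $E_1,\ldots,E_\ell$ and a unitary $g$ such that
\[ \dim E\ge(1-N^{-c})\ell N,\qquad |S^\tp S-1|\le N^{-c}, \]
and $e^{ih_1}\cdots e^{ih_\ell}g$ has length at most $\ell$ for every $h\in E$.
\end{lemma}

\begin{proof}
Choose $g_m\in T_m$ independently and uniformly. Put $g=g_1\cdots g_\ell$ and $\ft_m'=\Ad(g_1\cdots g_{m-1})\ft_m$. The assertion about length holds for any subspaces $E_m\subset\ft_m'$.

For $m<m'$ the Gram matrix between $\ft'_m$ and $\ft'_{m'}$ is a compression of $(|W_{ab}|^2)$. Here either $W=V$ has small entries, or $W=VDW'$, where $V$ has small entries and $D$ is a uniform diagonal unitary independent of the unitary $W'$. In the second case
\[ \E_D|W_{ab}|^4\le2\Big(\sum_j|V_{aj}|^2|W'_{jb}|^2\Big)^2\le2N^{-2\delta}\sum_j|V_{aj}|^2|W'_{jb}|^2 .\]
In both cases $\E\sum|W_{ab}|^4\le2N^{1-2\delta}$. Fix the $g_m$ so that the off-diagonal Gram blocks $\gamma_{mm'}$ have total squared Hilbert-Schmidt norm at most $2\ell^2N^{1-2\delta}$. Let $E_m$ be the spectral subspace of $\sum_{m'\ne m}\gamma_{mm'}\gamma_{m'm}$ for $[0,N^{-\delta}]$. Its codimension in $\ft'_m$ is at most $2\ell^2N^{1-\delta}$, and $|S^\tp S-1|\le\ell N^{-\delta/2}$.
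\end{proof}

The conjugate of this sequence of layers by a unitary $R$ is the {\em run with frame $R$}.

\section{Products of exponentials}

In this section we prove deterministic estimates for long products. The method is the dyadic subdivision familiar from the theory of rough paths \cite{lyons}.

Consider any sequence of $n\le2N$ layers. For $\theta,z\in E$ define
\begin{gather*}
U_m(\theta)=e^{i\theta_1}\cdots e^{i\theta_m},\qquad \Phi=U_n,\qquad J_mz=\Ad(U_m(\theta))z_m,\\
J=J(\theta)=\sum_mJ_m,\qquad \cA(z)=\sum_{m<m'}[J_mz,J_{m'}z].
\end{gather*}
The derivative of $\Phi$ in the direction $z$ is $i(Jz)\Phi$. If $J'$ is formed in the same way from any other unitaries $U_m'$, then \eqref{squares} gives
\begin{equation}\label{hs}
|J-J'|_2^2\le\frac5N\sum_m\|U_m-U'_m\|_2^2 .
\end{equation}

Fix a binary tree of intervals with root $\{1,\ldots,n\}$, singletons as leaves, and depth $H\le C\log N$. The letter $I$ denotes a node, and $I_-,I_+$ are its left and right children. Write $\theta_I=\sum_{m\in I}\theta_m$ and $J_I=\sum_{m\in I}J_m$. Let $\Phi_I$ be the product of the $e^{i\theta_m}$ over $I$. Define a norm
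\[ \fl{\theta}=\Big(\sum_I\|\theta_I\|^2\Big)^{1/2}. \]

\begin{lemma}\label{det}
Suppose that $\fl\theta\le4\Lambda$ and $|S|^2\le4\Lambda$.
\begin{enumerate}
\item[(a)] $\sum_I\|\Phi_I-1\|^2\le\Lambda^C$.
\item[(b)] $|J|\le\Lambda^C$ and $\|\cA(z)\|_1\le\Lambda^C|z|^2$. Also $\|Jz\|\le\Lambda^C\fl z$ and $\|\cA(z)\|\le\Lambda^C\fl z^2$.
\item[(c)] If $\fl z\le1$ then $|J(\theta+z)-J(\theta)|\le\Lambda^C\fl z$, and in operator norm
\[ \Phi(\theta+z)\Phi(\theta)^{-1}=1+iJz-\tfrac12(Jz)^2-\tfrac12\cA(z)+O(\Lambda^C\fl z^3). \]
\item[(d)] The Taylor polynomial of $\Phi$ at $0$ of a suitable degree $\Lambda^C$ differs from $\Phi$ at $\theta$ by at most $\exp(-(\log N)^4)$.
\end{enumerate}
The same statements hold for each partial product $U_m$. The estimates for operator norms of matrices do not use the hypothesis on $S$.
\end{lemma}

\begin{proof}
For Hermitian $x,y$ we have $\|e^{ix}e^{iy}-e^{i(x+y)}\|\le\|x\|\|y\|$. Hence
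\[ \|\Phi_I-e^{i\theta_I}\|\le\sum_{I'\subseteq I}\|\theta_{I'_-}\|\|\theta_{I'_+}\|. \]
Each node has at most $H$ ancestors, so (a) follows.

Let $\hat J_I$ be defined as $J_I$, but with the products starting at the left end of $I$. Then $\hat J_Iz=\hat J_{I_-}z+\Ad(\Phi_{I_-})\hat J_{I_+}z$. By induction, in any unitarily invariant norm,
\[ \|\hat J_Iz-z_I\|_*\le2\sum_{I'\subseteq I}\|\Phi_{I'_-}-1\|\,\|z_{I'_+}\|_* .\]
By (a) and Cauchy-Schwarz,
\begin{equation}\label{nodes}
\sum_I\|J_Iz\|_*^2\le\Lambda^C\sum_I\|z_I\|_*^2 .
\end{equation}
Moreover $\sum_I\|z_I\|_2^2\le(H+1)|S|^2|z|^2$ and $\cA(z)=\sum_I[J_{I_-}z,J_{I_+}z]$. This gives (b).

These bounds hold along the segment from $\theta$ to $\theta+z$. The derivative of $Jy$ in the direction $z$ is $i\sum_I[J_{I_-}z,J_{I_+}y]$. This gives the first part of (c) and the Taylor coefficients. The derivative of $J_Iz$ is
\[ i\sum_{m<\min I}[J_mz,J_Iz]+i\sum_{I'\subseteq I}[J_{I'_-}z,J_{I'_+}z]. \]
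An initial interval is a union of at most $H$ nodes. So by \eqref{nodes} the squared norms of these derivatives sum to at most $\Lambda^C\fl z^4$. Thus the derivative of $\cA(z)$ is $O(\Lambda^C\fl z^3)$, and so is the third derivative of $\Phi$.

For (d), by Cauchy's estimate it suffices to show $\|\Phi(\zeta\theta)\|\le\exp(\Lambda^C)$ for complex $|\zeta|\le2$. Put $\mu_I=\sum_{I'\subseteq I}\|\theta_{I'}\|^2$, and call $I$ {\em light} if $\mu_I\le1/(22H)$. Let $\epsilon_I=\|\Phi_I(\zeta\theta)-1-i\zeta\theta_I\|$. A light leaf has $\epsilon_I\le4\|\theta_I\|^2$, and in general
\[ \epsilon_I\le\sum_\pm\big(\epsilon_{I_\pm}+\epsilon_{I_\pm}^2+4\|\theta_{I_\pm}\|^2\big). \]
By induction a light node of height $j$ has $\epsilon_I\le(1+1/H)^j(8\mu_I-4\|\theta_I\|^2)\le1/H$. Hence $\|\Phi_I(\zeta\theta)\|\le2$. At most $\Lambda^C$ nodes are not light. So $\Phi(\zeta\theta)$ is a product of at most $\Lambda^C$ factors, each of which comes from a light node or a leaf and has norm at most $e^{8\Lambda}$.

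Finally, setting the components after the $m$-th to zero multiplies $\fl\theta$ by at most $CH$. This gives the statements for $U_m$.
\end{proof}

\section{Runs with Haar-random frames}

In this section the frames are independent and Haar distributed. They act by conjugation, so we may take them in $SU(N)$. We recall the following results.
\begin{itemize}
\item {\rm (Concentration \cite[Chapter 5]{meckes})} Give $SU(N)^n$ the metric $(\sum\|R_j-R_j'\|_2^2)^{1/2}$. An $L$-Lipschitz function deviates from its mean, or from its median, by more than $x$ with probability at most $2\exp(-cN^2x^2/L^2)$.
\item {\rm (Matrix moments \cite[Theorem 1.1]{ht})} A smooth function $F$ on $SU(N)$ with Hermitian values satisfies
\[ \|F-\E F\|_{(p)}\le C\sqrt p\,\Big\|\Big(d^{-1}\sum_\xi(\partial_\xi F)^2\Big)^{1/2}\Big\|_{(p)}, \]
where $\xi$ runs over an orthonormal basis of $\g$. The Ricci curvature in our normalization is $N^2/2$.
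\item {\rm (Martingales \cite{rx})} Matrix martingale differences satisfy
\[ \textstyle\|\sum x_j\|_{(p)}^2\le(p-1)\sum\|x_j\|_{(p)}^2. \]
\item {\rm (Chernoff bound \cite{tropp})} If $0\le P_j\le2$ are independent operators on $\g$ and $\E\sum P_j\le2$, then it is likely that $|\sum P_j|\le\log N$.
\item {\rm (Triangular truncation \cite{gk})} The strictly upper triangular part $Q^\triangle$ of a block matrix satisfies $|Q^\triangle|_4\le C|Q|_4$, with $C$ absolute.
\end{itemize}

\subsection{A single run}

Let $S$ be as in Lemma \ref{run}, or let it be the inclusion of the single layer $\ft_1$. Put
\[ S_R=\Ad(R)S,\qquad P_R=S_RS_R^\tp,\qquad f=\dim E/d=N^{-1+o(1)} .\]
By Schur's lemma $\E P_R=f$. For a linear map $\cK$ from a Euclidean space to Hermitian matrices, put $\cV(\cK)=d^{-1}\sum(\cK e)^2$, summed over an orthonormal basis. Let $v(\cK)=\|\cV(\cK)\|^{1/2}$. Note that $\cV(\cK Q)\le|Q|^2\cV(\cK)$.

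\begin{lemma}\label{onerun}
Let $X\in\g$, and let $\cK$ be defined on $\g$.
\begin{enumerate}
\item[(a)] $\|\cK\Ad(R)X\|_{(p)}\le C\sqrt p\,v(\cK)\|X\|$.
\item[(b)] $\|\cK(P_RX-fX)\|_{(p)}\le Cp\sqrt f\,v(\cK)\|X\|$.
\item[(c)] For a unit vector $Y\in\g$,
\[ d\operatorname{Var}\lan Y,P_RX\ran=f\|X\|_2^2(1+O(N^{-c}))+O\big(f\lan X,Y\ran^2+f^2\|X\|^2\big). \]
\item[(d)] If $h_m$ is the projection of $X$ onto $\Ad(R)E_m$, then $\E[h_m,h_{m'}]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\xi\mapsto i[\xi,\Ad(R)X]$ has norm at most $2\|X\|$, so (a) follows from the matrix moment inequality. By \eqref{squares}, $v(SS^\tp)\le C\sqrt f$. Applying (a) to $R^{-1}$ gives $\|P_RX\|_{(p)}\le C\sqrt{pf}\|X\|$. The $p$-th moment of the operator norm obeys the same bound, since $N^{1/p}\le2$.

For (b) we use
\[ \partial_\xi(P_RX)=i[\xi,P_RX]-P_R(i[\xi,X]). \]
It gives
\[ d^{-1}\sum_\xi(\partial_\xi\cK P_RX)^2\le Cv(\cK)^2\|P_RX\|^2+C\|X\|^2\cV(\cK S_R). \]
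The quantity $\cV(\cK S_R)$ increases if each layer is enlarged to a maximal one. A maximal layer has an orthonormal basis with operator norms at most $\sqrt2$, given by discrete sines and cosines. Apply (a) to each basis vector, and then apply the moment inequality.

For (c), let $e_u$ run over orthonormal bases of the layers, and put $\kappa=\dim E$. By the Weingarten formula \cite{cs},
\[ \E\lan Y,P_RX\ran^2=N^{-4}\sum_{\sigma,\pi\in S_4}\operatorname{Wg}(\sigma\pi)\,a_\sigma\Tr_\pi(X,Y,X,Y), \]
where $a_\sigma=\sum_{u,v}\Tr_\sigma(e_u,e_u,e_v,e_v)$, and $\Tr_\sigma$ is the product of traces along the cycles of $\sigma$. Here $\operatorname{Wg}(1)=N^{-4}(1+O(N^{-2}))$ and $\operatorname{Wg}(\sigma)=O(N^{-4-|\sigma|})$, with $|\sigma|$ the transposition length. Only permutations without fixed points contribute. We have
\[ a_{(12)(34)}=N^2\kappa^2,\qquad a_{(13)(24)}=a_{(14)(23)}=N^2\kappa(1+O(N^{-c})), \]
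and $a_\sigma=O(N\kappa^2)$ for four-cycles, by \eqref{squares}. After multiplication by $d$, the contributions are as follows.
\begin{itemize}
\item $\pi=(12)(34)$ gives $(df^2+O(f^2))\lan X,Y\ran^2$. Its main term is $d$ times the squared mean.
\item $\pi=(13)(24)$ gives $f\|X\|_2^2(1+O(N^{-c}))$.
\item $\pi=(14)(23)$ gives $O(f)\lan X,Y\ran^2$.
\item The four-cycles give $O(f^2\|X\|^2)$.
\end{itemize}

For (d), consider $\E\lan X,\Ad(R)x\ran\lan X,\Ad(R)y\ran\Ad(R)[x,y]$ for $x,y\in\g$. Each entry is a conjugation-invariant polynomial of bidegree $(2,2)$ in $(x,y)$. It is therefore a combination of $\tau(x^2)\tau(y^2)$, $\tau(xy)^2$, $\tau(x^2y^2)$ and $\tau(xyxy)$, and so is symmetric in $x,y$. It is also antisymmetric, so it vanishes.
\end{proof}

For a sequence of at most $2/f$ independent runs, the summation map $S_{\rm tot}$ satisfies
\begin{equation}\label{frame}
|S_{\rm tot}|^2\le(\log N)^2\quad\text{with probability at least }1-e^{-cN}.
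\end{equation}
Indeed the Chernoff bound controls the median, and $|S_{\rm tot}|$ is a $C\sqrt N$-Lipschitz function of the frames.

\subsection{A uniform law for the Jacobian}

Take $r=\lceil1/f\rceil$ independent runs from Lemma \ref{run}, called the {\em main runs}. Their parameter space has dimension $(1+O(f))d$. We use a tree that first bisects the sequence of runs as evenly as possible and then bisects each run. For $\lambda>0$ and a linear map $J$ from the parameter space to $\g$, put
\[ B=J^\tp(JJ^\tp+\lambda)^{-1}, \]
so that $|B|\le\lambda^{-1/2}$. For a unitary $Y$ define an antisymmetric operator $L_Y$ on $\g$ by $\lan x',L_Yx\ran=\operatorname{Re}\tau(Y[x,x'])$. Then $|L_Y|\le2$. Define
\begin{gather*}
F_1(J)=\tr\lambda(JJ^\tp+\lambda)^{-1},\qquad F_2(J)=|J|_4^4,\\
F_3(J,Y)=\tr\big(L_YJ(BB^\tp)^\triangle J^\tp\big),
\end{gather*}
where the blocks are the layers.

\begin{proposition}\label{uniform}
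Fix $\lambda\in[(\log N)^{-70},1]$. It is likely that for all $\theta$ with $\fl\theta\le\Lambda$ and all unitaries $Y$,
\[ F_1(J(\theta))\le2\sqrt\lambda,\qquad F_2(J(\theta))\le3,\qquad|F_3(J(\theta),Y)|\le N^{-c}. \]
\end{proposition}

\begin{proof}
We first compute the means at $J^0(R)=(S_{R_1},\ldots,S_{R_r})$. Independence gives $\E F_2\le2+o(1)$. Multiplying all frames on the left by a common Haar unitary replaces $L_Y$ by its average $\tr L_Y=0$. So $\E F_3=0$.

For $F_1$, let $Q=(\sum P_{R_j}+\lambda)^{-1}$ and $m=\tr Q$. Let $Q_j$ be the resolvent with the $j$-th run omitted, and put $H_j=S_{R_j}^\tp Q_jS_{R_j}$. The resolvent identity gives
\[ 1-\lambda m=\sum_j\tr(P_{R_j}Q)=\sum_j\tr H_j(1+H_j)^{-1}. \]
Let $e,e'\in\g$ have operator norm at most $\sqrt2$. Given $Q_j$, the quantity $\lan\Ad(R_j)e,Q_j\Ad(R_j)e'\ran$ has mean $\lan e,e'\ran\tr Q_j$. By concentration its variance is $O(\lambda^{-2}N^{-2})$. Enlarging the layers as before, we see that $H_j-(\tr Q_j)S^\tp S$ has mean square Hilbert-Schmidt norm $O(\ell^2\lambda^{-2})$. Also $|\tr Q_j-m|\le f/\lambda$. Hence
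\[ 1-\lambda m=\frac m{1+m}+\epsilon,\qquad\E|\epsilon|\le N^{-c}. \]
It follows that $(\lambda m)^2\le\lambda+|\epsilon|$, and so $\E F_1\le\sqrt\lambda+N^{-c}$.

On the convex set $\{|J|\le\Lambda^C\}$, each $F_i$ is bounded by a power of $\Lambda$, and is Lipschitz for $|\cdot|_2$ with such a constant. Extend it to a function $\tilde F_i$ of all $J$ with the same bounds. By \eqref{frame} this changes the means by $O(1/N)$. By \eqref{hs}, $\tilde F_i(J^0(R))$ is an $N^{-1/2+o(1)}$-Lipschitz function of the frames. It is therefore within $N^{-1/5}$ of its mean, except with probability $\exp(-N^{13/5-o(1)})$.

Choose a level of the tree with between $\sqrt N$ and $2\sqrt N$ nodes. Given unitaries $V=(V_I)$ indexed by these nodes, let $VR$ be obtained by multiplying the frames in $I$ on the left by $V_I$. For fixed $V$, the law of $VR$ is that of $R$. The tuples $(V,Y)$ have a $1/N$-net in operator norm of size $\exp(CN^{5/2}\log N)$. So it is likely that the deviation bound holds at $J^0(VR)$ for all points of the net.

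Now let $\fl\theta\le\Lambda$. Choose $V_I$ in the net close to the partial product just before $I$. By Lemma \ref{det}(a) and \eqref{hs},
\[ |J(\theta)-J^0(VR)|_2\le\Lambda^CN^{-1/4}. \]
By Lemma \ref{det}(b), $F_i=\tilde F_i$ at $J(\theta)$. Moving $Y$ to a point of the net changes $F_3$ by $O(\Lambda^C/N)$. The proposition follows.
\end{proof}

\section{Approximate factorization}

In this section we prove the following.

\begin{proposition}\label{approx}
Fix $A>0$ and let $U\in U(N)$. There exist a sequence of at most $3N/2$ layers with a tree, a parameter $\vartheta$, a unitary $R_\infty$ and a scalar $\zeta$ of modulus one with the following properties.
\begin{enumerate}
\item[(a)] For every parameter $\vartheta'$, the length of $\Phi(\vartheta')R_\infty$ is at most $N+C_AN(\log N)^{-1/60}$.
\item[(b)] $\fl\vartheta\le\Lambda$ and $|S|^2\le\Lambda$.
\item[(c)] $\|\zeta\Phi(\vartheta)R_\infty-U\|_2\le3(\log N)^{-A}$.
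\item[(d)] At most $C(\log N)^{-34}d$ eigenvalues of $J(\vartheta)J(\vartheta)^\tp$ lie below $\lambda_0=(\log N)^{-70}$.
\end{enumerate}
\end{proposition}

\subsection{Steering}

Let $K$ be an integer, to be chosen in terms of $A$. Put
\[ \alpha=(\log N)^{-1/60},\quad\lambda=\alpha^8,\quad n_0=\lceil\alpha^{-30}\rceil,\quad q=\Big\lceil\frac\alpha{fn_0}\Big\rceil,\quad s=\frac1{n_0q}. \]
To the left of the main runs place $Kn_0q$ {\em steering runs}. For now all frames are independent and Haar distributed, and the target $U'$ is independent of them. The tree has the steering part and the main part as the children of its root, each subdivided as before. We write $\vartheta$ for the parameter of all runs and $\theta$ for that of the main runs. The symbols $\Phi(\theta)$ and $J(\theta)$ refer to the main runs alone.

For $\omega\in[\pi/2,3\pi/2]$ let $\arg_\omega$ be the branch of the argument with values in $(\omega-2\pi,\omega]$. Let $\phi_\omega$ be its Fej\'er mean of degree $n_1=\lceil(\log N)^{2A+2}\rceil$. At distance $x$ from the cut the two differ by $O(\min(1,1/(n_1x)))$. So for uniform $\omega$ and every $z$ on the unit circle,
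\begin{equation}\label{fejer}
\E|\phi_\omega(z)-\arg_\omega z|^2\le C/n_1,\qquad|\arg_\omega z|\le C|z-1| .
\end{equation}

\begin{definition} {\rm (Steering procedure)}
Start with $\vartheta=0$ and $G=1$. At all times $G$ is a scalar $\zeta$ times the product over the steering runs. Perform $K$ rounds as follows.
\begin{itemize}
\item {\rm (Round)} Put $Z=U'(G\Phi(\theta))^{-1}$ and draw a new $\omega$. Write $\phi_\omega(Z)=x+X$ with $x$ scalar and $X\in\g$. Multiply $G$ by $e^{ix}$, and perform $n_0$ stages.
\item {\rm (Stage)} Put $X^\flat=G^{-1}XG$, and compute $B$ from $J(\theta)$. Keeping these fixed, perform $q$ steps.
\item {\rm (Step)} Take the leftmost unused steering run, with frame $R$. Let $h_m$ be $s/f$ times the projection of $X^\flat$ onto its $m$-th layer. Put
\[ \Gamma=\prod_me^{ih_m},\qquad\nu=\sum_mh_m-sX^\flat=\frac sf(P_RX^\flat-fX^\flat). \]
Replace $G$ by $G\Gamma$, and $\theta$ by $\theta-B\nu$.
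\end{itemize}
\end{definition}

Note that $\|X\|\le3\pi$, that $s/f\le1/\alpha$, and that $\nu$ has conditional mean zero.

\begin{lemma}\label{flat}
\begin{enumerate}
\item[(a)] At every time and for every node, $\|\vartheta_I\|_{(p)}\le(\log N)^2(|I|/N)^{1/2}$.
\item[(b)] It is likely that at all steps $\fl\vartheta\le\Lambda$ and $\fl{B\nu}+\sum_m\|h_m\|\le N^{-1/2+o(1)}$.
\item[(c)] Except with probability $\exp(-N^{1/4})$, the bound \eqref{frame} holds and $\fl\vartheta\le\Lambda$ at the end of every stage.
\end{enumerate}
\end{lemma}

\begin{proof}
For a node in the main part, the map $\cK x=(Bx)_I$ has $v(\cK)\le C\lambda^{-1/2}(|I|/N)^{1/2}$ by \eqref{squares}. Apply Lemma \ref{onerun}(b) to each step, and then the martingale inequality. The sum of $s^2/f$ over all steps is at most $K/\alpha$, so (a) follows for this node. For a union of steering runs use the same argument with $\cK$ the inclusion, and add the drift, which is $O(|I|/(\alpha N))$. For a node inside a steering run use Lemma \ref{onerun}(a), as for $P_RX$. The same estimates for a single step give (b).

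For (c), fix a stage. Condition on its past, and assume \eqref{frame} for the main runs. The argument above shows that the increment of $\vartheta$ over the stage likely has norm $\fl\cdot$ at most $(\log N)^4$. We improve the probability by concentration.

Let $\pi_m$ be the projections onto the steering layers of the stage. Let $\mathcal G$ be the set of frames for which
\[ \textstyle|\sum_m\pi_m|\le\Lambda,\qquad\|\pi_mX^\flat\|\le N^{-1/4}\ \text{ for all }m .\]
Each $\|\pi_mX^\flat\|$ is $C\sqrt N$-Lipschitz, with median at most $N^{-1/2+o(1)}$. So $\mathcal G$ has probability at least $1-\exp(-N^{1/3})$. Take two points of $\mathcal G$, and let $\Delta_m=\|R-R'\|_2$ for the run containing $m$. In the decomposition
\[ (\pi_m-\pi_m')X^\flat=\pi_m(\pi_m-\pi'_m)X^\flat-(1-\pi_m)\pi'_mX^\flat \]
the first term lies in the $m$-th layer and has $2$-norm $O(\Delta_m)$. The second has $2$-norm at most $2N^{-1/4}\Delta_m$. Hence for every set $I$ of these layers,
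\[ \Big\|\sum_{m\in I}(\pi_m-\pi'_m)X^\flat\Big\|_2\le CN^{1/4}\Big(\sum_{m\in I}\Delta_m^2\Big)^{1/2}. \]
We have $\|x\|\le\sqrt N\|x\|_2$ and $\fl{Bx}\le\Lambda^C\sqrt N\|x\|_2$. So the norm of the increment is $N^{3/4+o(1)}$-Lipschitz on $\mathcal G$. Apply concentration to a Lipschitz extension. The norm is then at most $2(\log N)^4$, except with probability $2\exp(-N^{1/3})$. Now sum over the $Kn_0=O(\sqrt{\log N})$ stages.
\end{proof}

\subsection{Cancellation of the noise}

\begin{lemma}\label{track}
Let $W_0$ and $W_1$ be the values of $G\Phi(\theta)$ before the first step and after the last step of a round. Then
\[ \E\|W_1-e^{iX}W_0\|_2^2\le C\alpha\,\E\|X\|_2^2+N^{-c}. \]
\end{lemma}

\begin{proof}
There are fewer than $N$ steps. We may therefore ignore, at each step, errors whose mean absolute value is $O(N^{-1-c})$. We write $\approx$ for equality up to such errors. All quantities are bounded by $N^C$, so we may also ignore the failure of likely events, including those of Proposition \ref{uniform} and Lemma \ref{flat}. Condition on the start of the round, and put
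\[ b^2=\frac{s^2}f\|X\|_2^2,\qquad a^2=qb^2 .\]
Then $a^2$ is comparable to $\|X\|_2^2/(n_0\alpha)$, and the sum of $b^2$ over the round is at most $\|X\|_2^2/\alpha$.

Consider a step. Let $\theta,G,J$ be the values at the start of its stage, and $\theta',G',J',\cA'$ the current values. Let $\E'$ denote the mean over the new frame, and put $z=-B\nu$. By Lemma \ref{onerun}(c),
\begin{equation}\label{iso}
\E'\lan\nu,Q\nu\ran\approx b^2\tr Q\qquad\text{if }|Q|\le\Lambda^C .
\end{equation}
By Lemmas \ref{det}(c) and \ref{flat}(b),
\begin{align}
\Gamma&\approx1+isX^\flat+i\nu-\tfrac12\nu^2-\tfrac12\textstyle\sum_{m<m'}[h_m,h_{m'}],\label{e1}\\
\Phi(\theta'+z)\Phi(\theta')^{-1}&\approx1+iJ'z-\tfrac12(J'z)^2-\tfrac12\cA'(z).\label{e2}
\end{align}
The commutators in \eqref{e1} have mean zero by Lemma \ref{onerun}(d). Let $Y$ be a unitary determined by the past. By \eqref{iso} and Lemma \ref{det}(b),
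\begin{equation}\label{area}
\E'\operatorname{Re}\tau(Y\cA'(z))\approx b^2\tr\big(L_YJ'(BB^\tp)^\triangle J'^\tp\big).
\end{equation}
We also have $|(BB^\tp)^\triangle|_4\le C/\lambda$ and $|J|_4,|J'|_4\le2$.

We first bound the motion within a stage. For unitaries, $\|x-y\|_2^2=2-2\operatorname{Re}\tau(x^*y)$. Apply \eqref{e2} and \eqref{area} to a partial product $U_m$. By H\"older's inequality, each step increases $\E\|U_m(\theta')-U_m(\theta)\|_2^2$ by at most $Cb^2/\lambda$. By \eqref{hs}, the quantity $\mu=|J'-J|_2$ satisfies
\begin{equation}\label{mu}
\E\mu^2\le Ca^2/\lambda\le C\alpha^{21}.
\end{equation}
Here and below we omit terms of mean $O(N^{-c})$. Similarly, use \eqref{e1} together with $\operatorname{Re}\tau(iYX^\flat)=\operatorname{Re}\tau(i(Y-1)X^\flat)$. The maximum $\gamma$ of $\E\|G'-G\|_2^2$ over the stage satisfies $\gamma\le Ca^2+2\sqrt\gamma\,\|X\|_2/n_0$. So $\gamma\le Ca^2$, and $X'=G'^{-1}XG'$ satisfies
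\begin{equation}\label{lag}
\E\|X'-X^\flat\|_1\le Ca\|X\|_2\le C\alpha\|X\|_2^2 .
\end{equation}

Now consider the error $\|G'\Phi(\theta')-e^{ijsX}W_0\|_2^2$ after $j$ steps of the round. The next step changes it by $-2\operatorname{Re}\tau(Y(\Xi-1))$, where $Y$ is a unitary determined by the past and
\[ \Xi=e^{-isX'}\,\Gamma\,\Phi(\theta'+z)\Phi(\theta')^{-1}. \]
Put $w=\nu+J'z=(1-J'B)\nu$. Multiplying the expansions gives
\[ \E'(\Xi-1)\approx is(X^\flat-X')-\tfrac12\E'\big(w^2+[\nu,w]+\cA'(z)\big). \]
The first term is controlled by \eqref{lag}. Since $1-JB=\lambda(JJ^\tp+\lambda)^{-1}$, the bound on $F_1$ gives
\[ \eta:=|1-J'B|_2\le2\lambda^{1/4}+\lambda^{-1/2}\mu .\]
By \eqref{iso}, the terms $w^2$ and $[\nu,w]$ contribute $O(b^2(\eta^2+\eta))$. Replacing $J'$ by $J$ in \eqref{area} changes the trace by at most $C\mu/\lambda$, by H\"older's inequality with exponents $2,4,4$. After this replacement the trace is $F_3(J,Y)$, which is $O(N^{-c})$.

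By \eqref{mu} and $\lambda=\alpha^8$, we have $\E(\eta^2+\eta+\mu/\lambda)\le C\alpha^2$. Summing over the round proves the lemma.
\end{proof}

By \eqref{fejer} and Lemma \ref{track}, a round replaces $\epsilon=\E\|Z-1\|_2^2$ by at most $C\alpha\epsilon+C/n_1$. So for $K$ large in terms of $A$, the final state satisfies
\begin{equation}\label{error}
\E\|G\Phi(\theta)-U'\|_2^2\le(\log N)^{-2A-1}.
\end{equation}

\subsection{Removal of Haar measure}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $n=Kn_0q+r$ be the number of runs, and let $g$ be as in Lemma \ref{run}. For unitaries $W_1,\ldots,W_{n+1}$ define
\[ R_j=W_1gW_2g\cdots gW_j,\qquad R_\infty=R_{n+1},\qquad U'=UR_\infty^{-1}. \]
From now on $\Phi$, $J$ and $S$ refer to all the runs, with frames $R_1,\ldots,R_n$. The product $\Phi(\vartheta')R_\infty$ consists of the $W_j$ alternating with $n$ unitaries of length at most $\ell$. We have $n\ell\le(1+CK\alpha)N$ and $t_*^6\le\ell/t_*$. So (a) holds whenever all $W_j$ have length at most $t_*^6$.

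If instead the $W_j$ are independent and Haar distributed, so are $R_1,\ldots,R_n,U'$. In that case the steering procedure applies. Fix the values of $\omega$ so that \eqref{error} holds, and let $\Omega$ be the event of Lemma \ref{flat}(c).

We approximate the procedure by a polynomial in the $W_j$, writing the parameters of each run in the fixed space $E$ of Lemma \ref{run}. Interpret inverses of unitaries as adjoints. The only non-polynomial operations in a stage, or at the start of a round, are then the partial products, the resolvent, and the scalar exponential. Replace the partial products using Lemma \ref{det}(d). Replace the resolvent by a truncated Neumann series, and the exponential by a Taylor polynomial. Each stage becomes a polynomial map of degree at most $t_1=(\log N)^{C_A}$, whose value at $x$ has norm at most $(N+|x|)^{t_1}$.

On $\Omega$, near the true trajectory, each replacement has error at most $N^C\exp(-(\log N)^4)$, and each stage is $N^C$-Lipschitz. There are $O(\sqrt{\log N})$ stages. We obtain polynomials $\tilde\vartheta,\tilde\zeta$ that agree on $\Omega$ with the final $\vartheta,\zeta$ up to $\exp(-(\log N)^3)$. Their degrees, and the logarithms of their suprema, are at most
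\[ \exp\big(C_A\sqrt{\log N}\log\log N\big)=t_*^{o(1)} .\]

Let $\tilde\Phi,\tilde J$ be the polynomial approximations of $\Phi,J$ evaluated at $\tilde\vartheta$. Let $\Lambda'=\Lambda^C$ be twice the bound for $|J|^2$ in Lemma \ref{det}, and put $t_2=2\lceil\Lambda'/\lambda_0\rceil$. Consider the polynomial
\begin{multline*}
F=\sum_I\Tr\Big(\frac{\tilde\vartheta_I}{(\log N)^3(|I|/N)^{1/2}}\Big)^p+\Tr\Big(\frac{SS^\tp}\Lambda\Big)^p\\
+(\log N)^{2A}\|\tilde\zeta\tilde\Phi-U'\|_2^2+(\log N)^{34}\tr\Big(1-\frac{\tilde J\tilde J^\tp}{\Lambda'}\Big)^{t_2}.
\end{multline*}
All its terms are non-negative, its degree is at most $t_*$, and $\sup F\le e^{t_*}$.

The Haar integral of $F$ is $o(1)$. Indeed, the complement of $\Omega$ contributes at most $\exp(t_*-N^{1/4})$. On $\Omega$ we may remove the tildes. The first three terms are then small by Lemma \ref{flat}(a), \eqref{frame} and \eqref{error}. For the fourth, use
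\[ (1-x/\Lambda')^{t_2}\le\frac{\lambda_0}{x+\lambda_0}\qquad(0\le x\le\Lambda'), \]
and Proposition \ref{uniform} with $\lambda_0$. This applies because $JJ^\tp$ dominates a conjugate of the corresponding operator for the main runs.

By Lemma \ref{design} there exist $W_j$ of length at most $t_*^6$ with $F<1$. Take $\vartheta=\tilde\vartheta$ at this point. The first two terms of $F$ give (b). Lemma \ref{det}(d) then shows that $\tilde\Phi$ and $\tilde J$ are accurate. The third term gives (c), with $\zeta=\tilde\zeta/|\tilde\zeta|$. The fourth gives (d), since $(1-x/\Lambda')^{t_2}\ge c$ for $0\le x\le2\lambda_0$.
\end{proof}

\section{Exact factorization}

In this section we remove the error using $o(N)$ further factors.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{approx}, with an exponent $A$ to be chosen below. A {\em batch} consists of
\[ q_1=\lceil N(\log N)^{-30}\rceil \]
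new layers $\Ad(R)\ft_1$. Their frames are independent, with the law of Lemma \ref{design} for $t=\lceil\log N\rceil^2$. The exponential of an element of such a layer has the form $Re^{ix}R^{-1}$ with $x\in\ft_1$, and so has length at most $(\log N)^{13}$. We shall use $O(\log N)$ batches, whose total length is $O(N/\log N)$.

Let $P_1,\ldots,P_{q_1}$ be the projections onto the layers of a batch, and put $f_1=1/(N+1)$. The estimates of Lemma \ref{onerun} concern means of polynomials of degree $O(\log N)$. So they, and the Chernoff bound, remain valid for these frames. The identity $\E P_j=f_1$ holds up to $\exp(-(\log N)^3)$. Recentering therefore changes the martingales below by at most $N^{-10}\|X\|_2$, which we ignore.

\medskip\noindent{\em Step 1: Making the Jacobian surjective.}
Let $\Pi$ be the spectral projection of $JJ^\tp$ for $[0,\lambda_0)$. Take a batch, and consider $Q_j=\Pi P_j\Pi$ on the range of $\Pi$. We have $\E Q_j\ge\frac34f_1$. For a unit vector $\xi$ we have $\|\xi\|^2\le N$, so Lemma \ref{onerun}(c) gives
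\[ \E\|\Pi P_j\xi\|_2^2\le2f_1^2+Cf_1\tr\Pi\le f_1\kappa,\qquad\kappa=C(\log N)^{-34}. \]
Thus $\E Q_j^2\le f_1\kappa$, and $\E e^{-Q_j/\kappa}\le1-f_1/(4\kappa)$. Apply the Golden-Thompson inequality as in Ahlswede-Winter \cite{aw}. The bound $\sum Q_j\ge q_1f_1/8$ then fails with probability at most $d\exp(-q_1f_1/(8\kappa))=o(1)$.

Fix a batch satisfying this bound and $|\sum P_j|\le\log N$. Put it to the left of the existing layers, with parameter zero. This leaves $\Phi(\vartheta)$ unchanged and replaces $JJ^\tp$ by $M=JJ^\tp+\sum P_j$. For $\xi\in\g$,
\begin{align*}
\sqrt{\lambda_0}\,\|(1-\Pi)\xi\|_2&\le\lan\xi,M\xi\ran^{1/2},\\
\sqrt{q_1f_1/8}\,\|\Pi\xi\|_2&\le\lan\xi,M\xi\ran^{1/2}+\sqrt{\log N}\,\|(1-\Pi)\xi\|_2 .
\end{align*}
So the enlarged sequence, to which $\Phi$ and $J$ now refer, satisfies
\begin{equation}\label{onto}
JJ^\tp\ge\Lambda^{-C},\qquad\fl\vartheta\le2\Lambda,\qquad|S|^2\le2\Lambda .
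\end{equation}

\medskip\noindent{\em Step 2: Making the error small in operator norm.}
We maintain an exact identity
\[ U=G\,Z\,\Phi(\vartheta)R_\infty, \]
where $G$ is a scalar times a product over batches. Initially $G=\zeta$ and $\|Z-1\|_2\le\epsilon=3(\log N)^{-A}$. Take the principal logarithm of $Z$ and move its scalar part into $G$. Then $Z=e^{iX}$ with $X\in\g$ and $\|X\|_2\le2\epsilon$. For a new batch put
\begin{equation}\label{batch}
h_j=\frac{P_jX}{q_1f_1},\qquad\Gamma=e^{ih_1}\cdots e^{ih_{q_1}} .
\end{equation}

For a Haar frame, each eigenvalue of $P_jX$ has the law of $u^*Xu$, with $u$ a uniform unit vector. Comparison with a Gaussian vector bounds its $L^{2p}$ norm by $CpN^{-1/2}\|X\|_2$. This bound passes to our frames by Lemma \ref{design}. Hence $\|h_j\|$ and $\|X/q_1\|$ have $L^{2p}$ norm at most $\Lambda^C\epsilon N^{-1/2}$. Now
\[ \Gamma e^{-iX}-1=\sum_je^{ih_1}\cdots e^{ih_{j-1}}\big(e^{ih_j}e^{-iX/q_1}-1\big)e^{-i(j-1)X/q_1}. \]
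The middle factor is $i(h_j-X/q_1)+O((\|h_j\|+\|X/q_1\|)^2)$. The linear terms form a martingale. So $\|\Gamma-e^{iX}\|\le\Lambda^C\epsilon$ for some batch. Replace $G$ by $G\Gamma$ and $Z$ by $\Gamma^{-1}Z$. Then
\[ \|Z-1\|\le\Lambda^C(\log N)^{-A}. \]

\medskip\noindent{\em Step 3: Newton iteration.}
Suppose that $\|Z-1\|\le\epsilon$, and that \eqref{onto} holds up to a factor of two. As before write $Z=e^{iX}$ with $X\in\g$, where now $\|X\|\le4\epsilon$. For a new batch define $h$ and $\Gamma$ by \eqref{batch}, and put
\[ \nu=\sum_jh_j-X,\qquad z=-J^\tp(JJ^\tp)^{-1}\nu .\]
Apply Lemma \ref{onerun}(b) and the martingale inequality, as in the proof of Lemma \ref{flat}(a). For some batch we obtain $\fl h+\fl z\le\Lambda^C\epsilon$. By Lemma \ref{det},
\[ \Gamma=1+i(X+\nu)+O(\Lambda^C\epsilon^2),\qquad\Phi(\vartheta+z)\Phi(\vartheta)^{-1}=1-i\nu+O(\Lambda^C\epsilon^2). \]
Replace $G$ by $G\Gamma$ and $\vartheta$ by $\vartheta+z$. The new value of $Z$ is
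\[ \Gamma^{-1}e^{iX}\Phi(\vartheta)\Phi(\vartheta+z)^{-1}=1+O(\Lambda^C\epsilon^2). \]
Both $\fl\vartheta$ and $J$ change by at most $\Lambda^C\epsilon$.

None of the exponents of $\Lambda$ depends on $A$. Choose $A$ so large that the iteration converges quadratically and the total changes preserve \eqref{onto} up to a factor of two. After $\lceil\log N\rceil$ iterations, $\|Z-1\|\le N^{-100}$.

\medskip\noindent{\em Step 4: Conclusion.}
Move a scalar into $G$, so that $Z\in SU(N)$ and $\|Z-1\|\le N^{-99}$. Consider the map
\[ z\mapsto\Phi(\vartheta+z)\Phi(\vartheta)^{-1}\in SU(N). \]
Its derivative at $0$ has a right inverse of norm at most $\Lambda^C$. Since $\fl z\le\Lambda^C\sqrt N|z|$, Lemma \ref{det} bounds its second derivative by $N^2$ on the ball $|z|\le1/N$. By the inverse function theorem, its image contains every element of $SU(N)$ within $N^{-10}$ of the identity. Hence $U=G\,\Phi(\vartheta+z)R_\infty$ for some $z$. By Proposition \ref{approx}(a) and the bound on the batches, the length of $U$ is at most $N+CN(\log N)^{-1/60}$.
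\end{proof}

\begin{thebibliography}{99}

\bibitem{aw} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. {\em IEEE Trans. Inform. Theory} 48 (2002).

\bibitem{ab} J. \'Alvarez-Vizoso and D. Barral. Universality of layered programmable decompositions by Fourier absorption. arXiv:2510.19397.

\bibitem{bk} Z. I. Borevich and S. L. Krupetskii. Subgroups of the unitary group that contain the group of diagonal matrices. {\em J. Soviet Math.} 17 (1981).

\bibitem{cs} B. Collins and P. \'Sniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. {\em Comm. Math. Phys.} 264 (2006).

\bibitem{gq} V. Girouard and N. Quesada. Near-optimal decomposition of unitary matrices using phase masks and the discrete Fourier transform. arXiv:2508.20010.

\bibitem{gk} I. C. Gohberg and M. G. Krein. {\em Theory and applications of Volterra operators in Hilbert space}. Amer. Math. Soc., 1970.

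\bibitem{hs} U. Haagerup and H. Schlichtkrull. Inequalities for Jacobi polynomials. {\em Ramanujan J.} 33 (2014).

\bibitem{hlt} J. Haah, Y. Liu and X. Tan. Efficient approximate unitary designs from random Pauli rotations. arXiv:2402.05239.

\bibitem{ht} D. Huang and J. A. Tropp. Nonlinear matrix concentration via semigroup methods. {\em Electron. J. Probab.} 26 (2021). arXiv:2006.16562.

\bibitem{hp} M. Huhtanen and A. Per\"am\"aki. Factoring matrices into the product of circulant and diagonal matrices. {\em J. Fourier Anal. Appl.} 21 (2015).

\bibitem{llm} V. L\'opez Pastor, J. Lundeen and F. Marquardt. Arbitrary optical wave evolution with Fourier transforms and phase masks. {\em Opt. Express} 29 (2021), 38441--38450.

\bibitem{lyons} T. J. Lyons. Differential equations driven by rough signals. {\em Rev. Mat. Iberoamericana} 14 (1998).

\bibitem{mm} M. Markowitz and M.-A. Miri. Universal unitary photonic circuits by interlacing discrete fractional Fourier transform and phase modulation. Preprint, 2023.

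\bibitem{meckes} E. S. Meckes. {\em The random matrix theory of the classical compact groups}. Cambridge Univ. Press, 2019.

\bibitem{nak} Y. Nakata, C. Hirche, M. Koashi and A. Winter. Efficient quantum pseudorandomness with nearly time-independent Hamiltonian dynamics. {\em Phys. Rev. X} 7 (2017).

\bibitem{per} L. Pereira, A. Rojas, G. Lima, A. Delgado, G. Ca\~nas and A. Cabello. Minimum optical depth multiport interferometers for approximating arbitrary unitary operations and pure states. arXiv:2002.01371.

\bibitem{rx} \'E. Ricard and Q. Xu. A noncommutative martingale convexity inequality. {\em Ann. Probab.} 44 (2016).

\bibitem{say} M. Yu. Saygin et al. Robust architecture for programmable universal unitaries. {\em Phys. Rev. Lett.} 124 (2020), 010501.

\bibitem{sv} T. Strohmer and R. Vershynin. A randomized Kaczmarz algorithm with exponential convergence. {\em J. Fourier Anal. Appl.} 15 (2009).

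\bibitem{tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. {\em Found. Comput. Math.} 12 (2012).

\bibitem{zmm} K. Zelaya, M. Markowitz and M.-A. Miri. The Goldilocks principle of learning unitaries by interlacing fixed operators with programmable phase shifters on a photonic chip. {\em Sci. Rep.} 14 (2024).

\end{thebibliography}

\end{document}
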